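\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathtt{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\df}{\widehat{\mathrm{df}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{\bf Inference in generalized bilinear models\\ with weak or superfluous factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized bilinear models add latent factors to a generalized linear model for an $I\times J$ data matrix. Existing distribution theory for their likelihood estimates needs every fitted factor to stand far above the noise. We give a theory for factors of any strength, with a possibly wrong number of factors, when $I$ and $J$ grow proportionally. We extend the delta propagation method of Miller and Carter to all orders, at a cost of $O(IJ)$ per order, and turn it into a bias correction. The corrected Wald intervals have asymptotically exact average coverage at every local maximum whose linear predictor is sufficiently accurate, even if the estimated factors are inconsistent or pure noise. The same recursion gives the degrees of freedom of the fit, and hence a valid information criterion. Finally, we prove a Wilks phenomenon. To leading order, each superfluous factor lowers the deviance by $(\sqrt I+\sqrt J)^2$, whatever the outcome family, covariates, and variances.
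\end{abstract}

\section{Introduction}

Generalized bilinear models (GBMs) describe count and binary matrices through row covariates, column covariates, and latent factors. Since the factors are estimated from the same data that are then regressed on them, ordinary standard errors can be badly overconfident. Miller and Carter (2020) proposed \emph{delta propagation} to account for this, studied it by simulation, and left its theory open.

The available likelihood theory treats a known number of consistently estimable factors (Chen et al., 2021; Wang, 2022; Cui and Xu, 2025; Huang and Gu, 2026). In that regime, and with $I\asymp J$, uncertainty in the factors has no first-order effect on the coefficients of a row. It matters when a fitted singular value is of the same order as the noise, $\sqrt I+\sqrt J$. This is the scaling in Miller and Carter's simulations, and it occurs whenever too many factors are fitted. The estimated factors are then inconsistent, and the Hessian may be nearly singular. Spiked matrix theory does not apply, because unequal variances make the estimate differ from a singular value decomposition. Even for normal outcomes, the likelihood can have several local maxima (Srebro and Jaakkola, 2003).

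In this article, we develop likelihood inference for this regime. First, we show that delta propagation is the first term of a series, and that the sum of the series gives a bias correction with asymptotically normal errors. No eigenvalue gap, uniqueness of the maximum, prior on the factors, or data splitting is needed. Second, the series estimates how much the likelihood overfits. Third, we evaluate it exactly for superfluous factors. Their contribution to the deviance is universal, their naive $z$-scores are too large by the factor $1+\sqrt{J/I}$, and they cause no loss of efficiency in the regression coefficients.

Section~\ref{s:model} gives the model. Sections~\ref{s:est} and~\ref{s:inf} describe the estimates and the inference procedure, and Section~\ref{s:theory} states the results. The supplementary material reviews earlier work, explains the main difficulties, and contains the proofs.

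\section{Model}\label{s:model}

The outcomes $Y_{ij}$ are independent with means $\mu(\eta^0_{ij})$, where $\mu$ is the inverse link. Given full-rank covariate matrices $X\in\mathbb R^{I\times K}$ and $Z\in\mathbb R^{J\times L}$, we fit a linear predictor in the set $\cM$ of matrices
\begin{equation}\label{e:model}
\eta=XA^\T+BZ^\T+UDV^\T
\end{equation}
with $M$ latent factors. Without loss of generality, $Z^\T A=0$, $X^\T U=0$, $Z^\T V=0$, $U^\T U=V^\T V=\Id$, and $D$ is diagonal with $d_1\ge\dots\ge d_M\ge0$. An interaction term $XCZ^\T$ is absorbed into $BZ^\T$. The true predictor $\eta^0$ has a decomposition of the same form, with parameters $A_0,B_0,U_0,D_0,V_0$ and $M_0$ factors. We do not assume that $M_0=M$.

\subsection{Outcome distributions}

Each entry has a dispersion parameter $\psi_{ij}$, with true value $\psi^0_{ij}$. The log-likelihood $\cL$ has scores and weights
\[
e_{ij}(\eta,\psi)=\frac{\partial\cL}{\partial\eta_{ij}}=\{Y_{ij}-\mu(\eta_{ij})\}\,\gamma(\eta_{ij},\psi_{ij}),\qquad w_{ij}(\eta,\psi)=\mu'(\eta_{ij})\,\gamma(\eta_{ij},\psi_{ij}),
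\]
where $\gamma$ is $\mu'$ divided by the variance function. This covers normal, Poisson, logit, and probit models. Negative binomial outcomes with log link and dispersion $e^\psi$ have $\gamma=1/(1+e^{\eta+\psi})$. We write $E=(e_{ij})$ and $W=(w_{ij})$ for the values at the truth, so that $\mathrm{Var}(e_{ij})=w_{ij}$. Only the mean and the variance need to be correctly specified.

\subsection{Regularity}

Let $n=I+J$. We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_\infty$ for the operator, Frobenius, and maximum-entry norms, $\circ$ for the entrywise product, and $\|\Delta\|_W^2=\sum w_{ij}\Delta_{ij}^2$. The letters $c$ and $C$ denote positive constants. The \emph{leverages} of a subspace are the diagonal entries of its orthogonal projection.

\begin{condition}[Data]\label{c:data}
As $n\to\infty$:
\begin{enumerate}
\item[(a)] $c\le I/J\le C$, the numbers $K,L,M$ are fixed, and $\eta^0$ has rank at most $C$;
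\item[(b)] the column spaces $\mathcal U$ of $[X,\eta^0]$ and $\mathcal V$ of $[Z,\eta^{0\T}]$ have leverages at most $C/n$;
\item[(c)] $\|\eta^0\|_\infty,\|\psi^0\|_\infty\le C$, and $\mu'$ and $\gamma$ are fixed, smooth, positive functions;
\item[(d)] $\max_{i,j}\E|Y_{ij}|^p$ is bounded for each $p$.
\end{enumerate}
\end{condition}

There is no lower bound on the true singular values or on their spacing, and the variances need not factor into row and column terms.

\section{Estimation}\label{s:est}

Let $\hat\eta\in\cM$ and $\hat\psi$ be estimates. Put $\Delta=\hat\eta-\eta^0$ and $\cL(\eta)=\cL(\eta,\hat\psi)$.

\begin{condition}[Fit]\label{c:fit}
The matrix $\hat\psi-\psi^0$ has bounded rank, maximum entry $o_P(1)$, and Frobenius norm $O_P(\sqrt n)$. In addition, one of the following holds.
\begin{enumerate}
\item[(a)] $\hat\eta$ is a local maximum of $\cL$ on $\cM$, with $\|\Delta\|_\infty=o_P(1)$ and $\|\Delta\|_F=O_P(\sqrt n)$.
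\item[(b)] $\min_{\eta\in\cM}\|\eta-\eta^0\|_F=O(\sqrt n)$, and $\hat\eta$ maximizes $\cL$ over $\{\eta\in\cM:\|\eta-\tilde\eta\|_\infty\le n^{-1/5}\}$, for a pilot estimate with $\|\tilde\eta-\eta^0\|_\infty=o_P(n^{-1/5})$.
\end{enumerate}
\end{condition}

The first requirement is empty if the dispersions are known. It also allows additive row and column log-dispersions estimated uniformly consistently at the usual mean-square rate.

Case (a) does not make the factors consistent, because a factor at the noise level has entries of order $n^{-1/2}$. Its Frobenius bound follows from its entrywise bound whenever $\cL(\hat\eta)\ge\cL(\eta^0)-O_P(n)$; see Lemma~\ref{l:taylor}. For normal outcomes with identity link and known variances, which is the weighted low-rank problem of Gabriel and Zamir (1979), the entrywise bound can be dropped.

Case (b) makes no assumption about $\Delta$. It requires only that any omitted factors be of the order of the noise, since a pilot always exists.

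\begin{proposition}[Pilot]\label{p:pilot}
Under Condition~\ref{c:data}, there is an estimator, depending on the constants in that condition, with $\|\tilde\eta-\eta^0\|_\infty=O_P(n^{-1/4})$.
\end{proposition}

\section{Inference}\label{s:inf}

From now on, $A,B,U,D,V$ denote the components of $\hat\eta$, and $\hat e_{ij},\hat w_{ij}$ are the fitted scores and weights. Let
\[
P=[X(X^\T X)^{-1/2},\,U],\qquad Q=[Z(Z^\T Z)^{-1/2},\,V].
\]
We call the $I$ rows and $J$ columns \emph{sites}, indexed by $a$ and $b$. The index $i$ always denotes a row and $j$ a column. Let $p_i$ be row $i$ of $P$ and $p_j$ be row $j$ of $Q$, as column vectors. An $I\times J$ matrix is extended symmetrically to pairs of sites, with zeros for two rows or two columns. We write $D^-$ for the $(K+M)\times(L+M)$ matrix with lower right block $D^{-1}$ and zeros elsewhere, or for its transpose, as the dimensions require.

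\subsection{Delta propagation to all orders}

The conditional Fisher information of site $a$ is $\hat F_a=\sum_b\hat w_{ab}p_bp_b^\T$. Define
\begin{equation}\label{e:rec}
\Gamma^{(0)}_a=\hat F_a^{-1},\qquad
\Gamma^{(r+1)}_a=\sum_{l=0}^r\hat F_a^{-1}D^-\Big(\sum_b\hat w_{ab}\Gamma_b^{(l)}\Big)D^-\,\Gamma_a^{(r-l)},\qquad
\hat\Gamma_a=\sum_{r=0}^t\Gamma_a^{(r)}.
\end{equation}
The leading part of the derivative of row $i$'s score with respect to column $j$'s coefficients is $\hat e_{ij}D^-$. Inserting it into Miller and Carter's formula, with covariance $\hat F_j^{-1}$ for column $j$ and with $\hat e_{ij}^2$ replaced by $\hat w_{ij}$, gives $\Gamma_i^{(0)}+\Gamma_i^{(1)}$. The later terms pass the uncertainty back and forth between rows and columns. Unlike in their method, $\hat\Gamma$ will correct the center of an interval and not its width.

\subsection{Outline of the procedure}

We describe inference for rows; for columns, transpose the data. Let $x_i,b_i,u_i,a_j$ denote rows of $X,B,U,A$. The fitted coefficients of row $i$ on the vectors $p_j$ are $\hat\beta_i=((Z^\T Z)^{1/2}b_i,\ Du_i)$. Choose weights $\omega_{ij}=\hat w_{ij}$ or $\omega_{ij}=1$. The target is the regression coefficient of the \emph{true} predictor on the covariates and fitted factors,
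\[
\beta_i=\arg\min_\beta\sum_j\omega_{ij}\,(\eta^0_{ij}-x_i^\T a_j-p_j^\T\beta)^2 .
\]
The choice $\omega=\hat w$ keeps the likelihood weighting. With $\omega=1$, the first $L$ coordinates of $\beta_i$ are exactly $(Z^\T Z)^{1/2}b_{0i}$. The others are $V^\T V_0D_0u_{0i}+V^\T(A_0-A)x_i$, a linear function of the true loadings and covariates that is common to all rows.

\begin{enumerate}
\item[(1)] Compute $\hat\Gamma_a$ for all sites by \eqref{e:rec}.
\item[(2)] With $F_i^\omega=\sum_j\omega_{ij}p_jp_j^\T$, compute the corrected estimates
\[
\tilde\beta_i=\hat\beta_i+(F_i^\omega)^{-1}\sum_j\omega_{ij}\Big(\frac{\hat e_{ij}}{\hat w_{ij}}\,p_j-D^-\hat\Gamma_jp_i\Big).
\]
\item[(3)] Compute the covariances $\Sigma_i=(F_i^\omega)^{-1}\big(\sum_j\omega_{ij}^2\hat w_{ij}^{-1}p_jp_j^\T\big)(F_i^\omega)^{-1}$.
\item[(4)] Compute the degrees of freedom $\df=\sum_a\tr(\hat F_a\hat\Gamma_a)$.
\end{enumerate}
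The total cost is $O(tIJ+t^2n)$. For $\omega=\hat w$, the covariance is simply $\hat F_i^{-1}$.

\section{Theory}\label{s:theory}

All three theorems assume Conditions~\ref{c:data} and~\ref{c:fit}. The order $t$ tends to infinity sufficiently slowly; equivalently, let $n\to\infty$ and then $t\to\infty$. Statistics indexed by rows are \emph{empirically $N(0,\sigma^2)$} if, on every deterministic set of at least $cn$ rows, their empirical distribution converges weakly in probability to $N(0,\sigma^2)$. The proofs are in Section~\ref{s:proofs}.

\begin{theorem}[Calibration]\label{t:cal}
For either choice of $\omega$ and any deterministic contrast $v\ne0$, the statistics
\[
v^\T(\tilde\beta_i-\beta_i)\big/\sqrt{v^\T\Sigma_iv}
\]
are empirically $N(0,1)$. In particular, the fraction of the corresponding Wald intervals that cover their targets converges in probability to the nominal level.
\end{theorem}

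One procedure thus covers strong factors, weak factors on either side of a detection threshold or at it, tied factors, and factors fitted to pure noise.

\begin{theorem}[Degrees of freedom]\label{t:df}
We have $\sum_{i,j}e_{ij}\Delta_{ij}=\df+o_P(n)$, and
\[
\cL(\hat\eta)-\df=\cL(\eta^0)-\tfrac12\|\Delta\|_W^2+o_P(n).
\]
\end{theorem}

The loss $\frac12\|\Delta\|_W^2$ is the quadratic approximation to the Kullback--Leibler divergence. Given finitely many fits with a common $\hat\psi$, for instance with different $M$, maximizing $\cL(\hat\eta)-\df$ minimizes this loss up to $o_P(n)$. The parameter count in Akaike's criterion corresponds to $t=0$.

\begin{theorem}[Superfluous factors]\label{t:wilks}
Suppose that $k=M-M_0\ge0$ and that every diagonal entry of $D_0/\sqrt n$ tends to infinity. The case $M_0=0$ is allowed.
\begin{enumerate}
\item[(a)] The log-likelihood ratio satisfies
\[
2\{\cL(\hat\eta)-\cL(\eta^0)\}=I(L+M_0)+J(K+M_0)+k\,(\sqrt I+\sqrt J)^2+o_P(n).
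\]
\item[(b)] The uncorrected Wald statistics for any contrast of $b_i-b_{0i}$, based on $\hat F_i^{-1}$, are empirically $N(0,1)$. For all but $o_P(n)$ rows, their standard errors are asymptotically those of an oracle that knows $A_0$ and $V_0$.
\item[(c)] For $M_0<l\le M$, the uncorrected statistics $d_lu_{il}\big/\big\{(\hat F_i^{-1})_{L+l,L+l}\big\}^{1/2}$ are empirically $N\big(0,(1+\sqrt{J/I})^2\big)$.
\end{enumerate}
\end{theorem}

By (a), the likelihood ratio statistic for $k$ extra factors is $k(\sqrt I+\sqrt J)^2+o_P(n)$, where the classical Wilks approximation gives about $k(I+J)$. The value is the same at every local maximum satisfying Condition~\ref{c:fit}. By (c), when $I=J$, a naive 5\% test declares about a third of the loadings on a pure noise factor significant. For columns, the inflation factor is $1+\sqrt{I/J}$.

\section{Conclusion}

Carried to all orders, delta propagation gives calibrated intervals and correct degrees of freedom without requiring consistent factors. The results have limits. Coverage is averaged over rows, as in Miller and Carter's assessment, so extreme tail probabilities are not controlled. We treat unpenalized likelihood, take the accuracy of estimated dispersions as given, and do not analyze an optimization algorithm or the choice of $t$ in finite samples. The regime $I/J\to\infty$ and the fluctuations of the statistic in Theorem~\ref{t:wilks}(a) are not treated here.

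\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary material}\end{center}

\section{Discussion}

\subsection{Previous work}

\textbf{Normal bilinear models.} Paul (2007) and Onatski (2012) describe principal components when the factors are at the noise level. Fan et al.\ (2024) give inference for weak but consistently estimable factors, and Liao et al.\ (2026) study PCA with too many components. Bao et al.\ (2026) estimate spike strengths under general variances by splitting the entries. These results concern spectral estimators.

\textbf{Degrees of freedom.} Mandel (1971) related the degrees of freedom of a factor to Wishart eigenvalues, and Haberman (1981) found the analogous law for contingency tables of fixed size. Perry and Pillai (2013) obtained the equivalent of $(\sqrt I+\sqrt J)^2$, and formulas for weak factors, for normal outcomes with covariates and a common variance. Theirs is the closest predecessor of Theorems~\ref{t:df} and~\ref{t:wilks}(a). Landa et al.\ (2021) restore the common-variance spectral edge for counts by Sinkhorn scaling. Our proof shows that a superfluous factor fitted by likelihood finds such a scaling by itself.

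\textbf{Generalized bilinear models.} Beyond the work cited in the introduction, Grant et al.\ (2025) give exact asymptotics for rank-one pseudo-likelihood estimators in a homogeneous model. Neufeld et al.\ (2024) treat regression on estimated latent variables by count splitting. Our target $\beta_i$ follows their idea, but the factors are estimated from all of the data.

\textbf{Techniques.} The correction is an Onsager term in the sense of Thouless et al.\ (1977). Leave-one-out derivations of such terms for convex regression appear in El Karoui et al.\ (2013) and Sur and Cand\`es (2019). The matrix Dyson equation and the use of Perron--Frobenius theory to study it follow Ajanki et al.\ (2019). Backhausz and Szegedy (2019) proved normality of almost eigenvectors of random regular graphs by a different, entropy-based method.

\subsection{Challenges and solutions}

\textbf{No unique maximum.} The likelihood equations are linear in the estimation errors once certain weighted averages are fixed. After rounding, these averages take only $e^{o(n)}$ values, so we treat all of them at once.

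\textbf{A nearly singular Hessian.} Deleting one row can change a weak factor completely. We instead delete a fraction $\rho$ of the rows and invert the Hessian only on eigenvalues above $\kappa$. The inversion is accurate if $\rho\ll\kappa$. We show that only $O(\kappa^{3/2}n)$ eigenvalues lie below $\kappa$. If $\rho\gg\kappa^{3/2}$, these directions are too few to distort the empirical distribution in the deleted block. We take $\rho=\kappa^{5/4}$.

\textbf{Localized factors.} A factor concentrated on a few sites would defeat the central limit theorem. We first compare the corrected scores with scores from an independent copy of the data, and then use that comparison to exclude localization.

\section{Proofs}\label{s:proofs}

\subsection{Notation and standard facts}

Let $\sE_{ab}=e_{ab}/\sqrt n$, $s_{ab}=w_{ab}/n$, $y_a=\sqrt n\,p_a$, $\tau=\sqrt nD^-$, and $\avg=n^{-1}\sum_a$. For an array $H=(H_a)$ of matrices, put $\cS[H]_a=\sum_bs_{ab}H_b$. The matrices $F_a=\cS[yy^\T]_a$ have eigenvalues in $[c,C]$, because $P$ and $Q$ have orthonormal columns. Arrays of matrices, and $\tau$, act site by site, while $(\sE y)_a=\sum_b\sE_{ab}y_b$. For arrays, $u\approx v$ means $\avg\|u_a-v_a\|^2=o_P(1)$. We restrict without comment to events of probability arbitrarily near one, on which $O_P$ and $o_P$ bounds are deterministic.

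We use two standard facts about independent centered variables.
\begin{enumerate}
\item[(F1)] An $I\times J$ matrix of them, with variances at most $\sigma^2$ and each moment uniformly bounded, has norm at most $C\sigma\sqrt n+o_P(\sqrt n)$. This follows from Bandeira and van Handel (2016) after truncation at $n^{1/10}$.
\item[(F2)] If they are bounded by $\sigma$, their quadratic form with matrix $H$ is within $C\sigma^2(\sqrt\lambda\|H\|_F+\lambda\|H\|)$ of its mean, with probability at least $1-2e^{-\lambda}$ (Rudelson and Vershynin, 2013).
\end{enumerate}

Call a random array \emph{simple} if, outside an event of arbitrarily small probability, it is uniformly within $o(1)$ of a member of a deterministic set of $e^{o(n)}$ uniformly bounded arrays. Sums and products of simple arrays are simple. So are combinations of boundedly many fixed bounded arrays with $O_P(1)$ coefficients.

If $(\alpha_{ab})$ is bounded and deterministic and $\avg|v_b|=O_P(1)$, then $(n^{-1}\sum_b\alpha_{ab}v_b)_a$ is also simple. This is Maurey's argument (Pisier, 1981). Sample $\lceil\sqrt n\rceil$ sites with probabilities proportional to $|v_b|$. By Hoeffding's inequality, some sample approximates all $n$ sums within $O(n^{-1/4}\log n)$. The approximation is determined by the sampled sites, their signs, and the scalar $\avg|v_b|$, which can be rounded.

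\subsection{Reduction to a linear system}

Define $\Lambda(\Delta)=\langle E,\Delta\rangle-\frac12\|\Delta\|_W^2$. For $\Delta$ of bounded rank, (F1) gives
\begin{equation}\label{e:coercive}
\Lambda(\Delta)\le C\sqrt n\|\Delta\|_F-c\|\Delta\|_F^2.
\end{equation}

\begin{lemma}\label{l:taylor}
Let $\epsilon_n\to0$. Uniformly over $\Delta$ of bounded rank with $\|\Delta\|_\infty\le\epsilon_n$,
\begin{align}
\textstyle\sum_{i,j}(1+|e_{ij}|)^2\Delta_{ij}^2&=O_P(1)(n+\|\Delta\|_F^2),\label{e:t0}\\
\|E(\eta^0+\Delta,\hat\psi)-E+W\circ\Delta\|&=o_P(1)(\sqrt n+\|\Delta\|_F),\label{e:t1}\\
\cL(\eta^0+\Delta)-\cL(\eta^0)-\Lambda(\Delta)&=o_P(1)(n+\|\Delta\|_F^2).\label{e:t2}
\end{align}
\end{lemma}

\begin{proof}
The matrix $((1+|e_{ij}|)^2)$ is a bounded mean plus a matrix of norm $O_P(\sqrt n)$. Since $\Delta\circ\Delta$ has bounded rank, \eqref{e:t0} follows. It also holds for $\Delta'=\hat\psi-\psi^0$.

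By Taylor's theorem, the matrix in \eqref{e:t1} is $H\circ\Delta+H'\circ\Delta'$ plus a remainder, where $H,H'$ are fixed matrices with independent centered entries. The remainder has entries $O((1+|e_{ij}|)(\Delta_{ij}^2+\Delta_{ij}'^2))$, so \eqref{e:t0} controls its Frobenius norm. A rank-$r$ matrix is a sum of $r$ terms $uv^\T$ in which $v$ is one of its rows and $\|u\|_\infty\le1$: choose $r$ rows of maximal volume. Hence $\|H\circ\Delta\|\le r\|H\|\|\Delta\|_\infty=o_P(\sqrt n)$, and likewise for $H'\circ\Delta'$. Integrating \eqref{e:t1} along the segment from $0$ to $\Delta$ gives \eqref{e:t2}.
\end{proof}

For normal outcomes with identity link and known variances, $\cL$ is exactly quadratic and this lemma is not needed.

Call $\hat\eta\in\cM$ a \emph{near-maximizer} if $\|\Delta\|_F=O_P(\sqrt n)$ and $\Lambda(\Delta)\ge\max_{\eta\in\cM}\Lambda(\eta-\eta^0)-o_P(n)$. Define the errors $\xi_a=\sum_b\Delta_{ab}p_b$, so that $\avg\|\xi_a\|^2=O_P(1)$.

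\begin{lemma}\label{l:system}
Suppose that $\hat\eta$ satisfies Condition~\ref{c:fit}(a) or is a near-maximizer. Then $\|\tau\|=O_P(1)$, and there are simple arrays $h,m,\delta$ with
\begin{gather}
y=\tau\xi+m,\qquad F\xi\approx\sE y-h,\label{e:system}\\
\sqrt n\,\Delta_{ij}=\xi_i^\T\tau\xi_j+\xi_i^\T m_j+m_i^\T\xi_j+\delta_{ij}.\label{e:Delta}
\end{gather}
Here $\delta$ has columns in $\mathcal U$ and rows in $\mathcal V$. The symmetric matrix $N$ with blocks $N_{ab}=\sE_{ab}F_a^{-1/2}\tau F_b^{-1/2}$ has only $o_P(n)$ eigenvalues above $1+o_P(1)$.
\end{lemma}

\begin{proof}
Let $R=E-W\circ\Delta$. In case (a), let $o_{ij}=-\partial^2\cL/\partial\eta_{ij}^2$ at $\hat\eta$, so that $|o_{ij}|\le C(1+|e_{ij}|)$.

\emph{Step 1: $d_M\ge c\sqrt n$.} Let $R'$ be $\hat E=(\hat e_{ij})$ in case (a), and $R$ otherwise. Then $\|R'-E\|_F=O_P(\sqrt n)$, so $\sum|R'_{ij}|\ge cn^2$. By Khintchine's inequality, there are unit vectors $u',v'$ with entries of constant modulus and $u'^\T R'v'\ge c\sqrt n$. Replace the last fitted factor $d_Muv^\T$ by $(\sqrt{d_M}u+\epsilon u')(\sqrt{d_M}v+\epsilon v')^\T$. In case (a), the row and column averages of $|o_{ij}|$ are bounded, so the second-order condition gives $c\sqrt n\le Cd_M$. For a near-maximizer, one sign of $\epsilon$ increases $\Lambda$ by at least $c\epsilon^2\sqrt n-C(\epsilon^2d_M+\epsilon^4)$. Taking $\epsilon^2$ to be a small multiple of $\sqrt n$ gives the same conclusion.

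\emph{Step 2: the simple arrays.} Put $m=y-\tau\xi$. On the rows, its coordinates are the columns of $\sqrt nX(X^\T X)^{-1/2}$ and of $\sqrt n(\eta^0-XA^\T)VD^{-1}$. They lie in $\mathcal U$, and their norms are $O_P(\sqrt n)$ by Step 1. Condition~\ref{c:data}(b) then makes $m$ simple.

Next, $\Delta(\Id-QQ^\T)=(XA^\T-\eta^0)(\Id-QQ^\T)$ has columns in $\mathcal U$. Its entries are therefore $n^{-1/2}\pi_i^\T\lambda_j$, with $\pi_i$ bounded and deterministic and $\sum_j\|\lambda_j\|^2=O_P(n)$. Hence $\sum_jw_{ij}\Delta_{ij}p_j=F_i\xi_i+h_i$, where $h_i=\cS[y\lambda^\T]_i\pi_i$ is simple. Columns are treated symmetrically.

Define $\delta$ by \eqref{e:Delta}. Then $\delta=\sqrt n\Delta(\Id-QQ^\T)-(m_i^\T\xi_j)_{i,j}$ has columns in $\mathcal U$, and by symmetry it has rows in $\mathcal V$. Since $\|\delta\|_F=O_P(n)$, it is simple.

\emph{Step 3: optimality conditions.} For any array $\zeta$ of the same shape as $\xi$, the matrix
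\begin{equation}\label{e:path}
\eta(\zeta)_{ij}=\hat\eta_{ij}+n^{-1/2}(\zeta_i^\T y_j+y_i^\T\zeta_j+\zeta_i^\T\tau\zeta_j)
\end{equation}
lies in $\cM$, as one sees by perturbing the outer factors of $(UD)D^{-1}(VD)^\T$. At $\zeta=0$, the gradient of $\Lambda(\eta(\zeta)-\eta^0)$ is
\begin{equation}\label{e:grad}
\textstyle(\sum_bR_{ab}p_b)_a=\sE y-F\xi-h.
\end{equation}
Its negative Hessian has diagonal blocks $F_a$ and off-diagonal blocks $w_{ij}p_jp_i^\T-R_{ij}\tau/\sqrt n$. This differs from $F^{1/2}(\Id-N)F^{1/2}$ by $O_P(1)$ in Frobenius norm. The Taylor remainder is $O_P(\|\zeta\|^3/\sqrt n)$ for $\|\zeta\|\le\sqrt n$. For a near-maximizer, steps of length $\epsilon\sqrt n$ therefore show that the gradient is $o_P(\sqrt n)$ and that the negative Hessian is at least $-o_P(1)$. This proves the lemma for near-maximizers.

In case (a), the gradient of $\cL$ vanishes, so \eqref{e:grad} is $o_P(\sqrt n)$ by \eqref{e:t1}. The negative Hessian of $\cL$ is positive semidefinite and has the form above, with $o,\hat E$ in place of $w,R$. It suffices to show that this changes it by $o_P(\sqrt n)$ in Frobenius norm. Off the diagonal, the change is $O_P(1+\max|e_{ij}|)=o_P(\sqrt n)$. On the diagonal, its square is at most $C\|(o_{ij})-W\|^2\sum_a\|p_a\|^4$. The first factor is $O_P(n)$ by (F1) and \eqref{e:t0}. The second is $o_P(1)$, since $\sum_a\|p_a\|^2\le C$ and $\|p_a\|=n^{-1/2}\|\tau\xi_a+m_a\|\le C(\|\Delta\|_\infty+n^{-1/2})$.
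\end{proof}

Until Section~\ref{s:localized}, $\hat\eta$ is as in Lemma~\ref{l:system}. Collect $F,\tau,h,m,\delta$, and any other simple arrays needed below, into one object $\theta$. Replace it by its rounded value in a deterministic set $\Theta_n$ of size $e^{o(n)}$. The identities above still hold up to $\approx$, and $F=\cS[yy^\T]+o(1)$ uniformly.

For fixed $\theta$, changing one row of $E$ changes $N$ and its resolvent by matrices of bounded rank. McDiarmid's inequality therefore gives the following.
\begin{enumerate}
\item[(F3)] The fraction of eigenvalues of $N$ in an interval is within $\epsilon$ of its mean, except with probability $Ce^{-c\epsilon^2n}$. The same holds for any average, with bounded deterministic weights, of the diagonal blocks of $(z-N)^{-1}$, for fixed nonreal $z$.
\end{enumerate}
These bounds survive a union over $\Theta_n$. By Lemma~\ref{l:system}, we may thus discard elements of $\Theta_n$ so that, uniformly over the rest, the \emph{expected} number of eigenvalues of $N$ above $1+o(1)$ is $o(n)$.

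\subsection{The edge of the Hessian spectrum}

Fix $\theta\in\Theta_n$. Define matrix-valued measures $\nu_a$ by $\int f\,d\nu_a=\E[f(N)_{aa}\mid\|\sE\|\le C]$, where the conditioning event has probability $1-o(1)$. Put
\[
\nu=\avg\tr\nu_a,\qquad\chi[f]_a=F_a^{-1/2}\Big(\int f\,d\nu_a\Big)F_a^{-1/2}.
\]
The measures have bounded support. They are symmetric because $N$ is bipartite, and every limit point of $\nu$ is supported on $[-1,1]$. Let
\[
f_\kappa(\lambda)=\{\kappa+(1-\lambda)_+\}^{-1},\qquad r_\kappa(\lambda)=\mathrm{Re}\,(1+\mathrm i\kappa-\lambda)^{-1}.
\]
Let $\Gamma^{\le t}$ be the sum in \eqref{e:rec}, computed from $F$, $w$, and $\tau/\sqrt n$. In Lemmas~\ref{l:edge} and~\ref{l:fresh}, $\kappa$ is a small dyadic number, constants do not depend on $\kappa$, and $o(1)$ refers to $n\to\infty$ with $\kappa$ and $t$ fixed.

\begin{lemma}\label{l:edge}
Uniformly over $\Theta_n$, we have $\nu([1-\kappa,\infty))\le C\kappa^{3/2}+o(1)$. There are symmetric arrays $\chi=\chi(\theta)$ with $\chi_a\succeq c\,\Id$ such that, writing $\Omega=\tau\cS[\chi]\tau$,
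\begin{gather}
\avg\|\chi_a\|^2\le C,\qquad\avg\|(F_a-\Omega_a)\chi_a-\Id\|=o(1),\label{e:dyson}\\
\avg\|\chi_a-\chi[r_\kappa]_a\|\le C\sqrt\kappa+o(1),\qquad\avg\|\chi_a-\Gamma_a^{\le t}\|\le Ct^{-1/2}+o(1).\label{e:approx}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the Dyson equation.} For nonreal $z$, let $G=(z-N)^{-1}$, and let $G^{(a)}$ be the resolvent with site $a$ deleted. The Schur complement formula gives $G_{aa}^{-1}=z-\sum_{b,b'}N_{ab}G^{(a)}_{bb'}N_{b'a}$. Given $G^{(a)}$, the sum has variance $O(1/n)$. Its mean is a weighted average of the blocks $G^{(a)}_{bb}$. These can be replaced by $G_{bb}$, a change of bounded rank, and then by $\E G_{bb}$, by (F3). Thus $\chi_z=\chi[(z-\cdot)^{-1}]$ satisfies
\begin{equation}\label{e:cdyson}
(zF_a-\tau\cS[\chi_z]_a\tau)\chi_{z,a}=\Id+o(1)\quad\text{uniformly in }a.
\end{equation}
Comparing Laurent coefficients on a large circle shows that $\chi[\lambda^{2r}]$ obeys the recursion \eqref{e:rec} up to $o(1)$. Odd moments vanish, so
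\begin{equation}\label{e:series}
\Gamma^{\le t}=\chi[1+\lambda+\dots+\lambda^{2t+1}]+o(1).
\end{equation}
Now take $z=1+\kappa+\mathrm i\epsilon$, for which $\int|f_\kappa-(z-\lambda)^{-1}|\,d\nu\le C\epsilon/\kappa^2+o(1)$, and let $\epsilon\to0$. The array $\chi^\kappa=\chi[f_\kappa]$ has eigenvalues in $[c,C/\kappa]$, and \eqref{e:cdyson} gives
\begin{equation}\label{e:rdyson}
(\chi^\kappa)^{-1}\approx(1+\kappa)F-\tau\cS[\chi^\kappa]\tau.
\end{equation}
In Steps 2--4, write $\chi$ for $\chi^\kappa$.

\emph{Step 2: stability.} Let $H^0=\chi^{\kappa/2}-\chi\succeq c\kappa\,\Id$. By \eqref{e:rdyson},
\[
\tau\cS[H^0]\tau+\tfrac\kappa2F\approx\chi^{-1}-(\chi+H^0)^{-1}\preceq\chi^{-1}H^0\chi^{-1}.
\]
After $o(n)$ sites are removed, the map $\Phi(H)=\chi\tau\cS[H]\tau\chi$ therefore satisfies $\Phi(H^0)\preceq H^0$. It preserves the semidefinite order, so its powers are bounded and its spectral radius is at most one. It is self-adjoint for the inner product $\avg\tr(\chi^{-1}H\chi^{-1}H')$. Restoring the removed sites, we obtain
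\begin{equation}\label{e:stab}
\avg\tr(H\tau\cS[H]\tau)\le\avg\tr\{(\chi^{-1}H)^2\}+o(1)
\end{equation}
for all symmetric arrays $H$ that are bounded for fixed $\kappa$.

\emph{Step 3: moments of $\chi$.} Since $\sum_as_{ab}\ge c$, taking $H=\chi+\Id$ in \eqref{e:stab} gives $\avg\tr(\tau\chi\tau)\le C$. When $\|\sE\|\le C$, a unit eigenvector $v$ of $N$ with eigenvalue at least $1/2$ has $\|\tau F^{-1/2}v\|\ge c$. On the other eigenvalues, $f_\kappa\le2$. Thus $\avg\tr\chi\le C+C\avg\tr(\tau\chi\tau)\le C$, and so $\|\cS[\chi]_a\|\le C$.

Put $q=\avg\|\chi\|_F^2$. Multiplying \eqref{e:rdyson} on both sides by $\chi$ and taking traces gives $q\le C+C\avg\|\tau\chi\|_F^2$. Taking $H=\chi^2+\beta\,\Id$ in \eqref{e:stab} gives $\avg\|\tau\chi\|_F^2\le C(q/\beta+\beta)$. A large constant $\beta$ yields $q\le C$.

\emph{Step 4: the edge.} Let $H=\chi-\chi^{2\kappa}$ and $\tilde H=\chi^{-1/2}H\chi^{-1/2}$, so that $0\preceq\tilde H\prec\Id$. Then
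\[
\tr H\{(\chi^{2\kappa})^{-1}-\chi^{-1}\}=\tr\tilde H^2(\Id-\tilde H)^{-1}\ge\tr\tilde H^2+\tr\tilde H^3.
\]
By \eqref{e:rdyson}, the term in braces is $\approx\kappa F+\tau\cS[H]\tau$. Applying \eqref{e:stab} cancels $\tr\tilde H^2$ and leaves $\avg\tr\tilde H^3\le C\kappa\avg\tr H+o(1)$. By Step 3 and H\"older's inequality, $\avg\tr H\le C(\avg\tr\tilde H^3)^{1/3}$. Hence $\avg\tr H\le C\sqrt\kappa+o(1)$. Since $f_\kappa-f_{2\kappa}\ge1/(6\kappa)$ on $[1-\kappa,\infty)$, the bound on $\nu$ follows.

\emph{Step 5: the limit.} Sum this bound over dyadic scales at both edges. For any limit point of $\nu$, the functions $f_\kappa$ and $r_\kappa$ are within $C\sqrt\kappa$ of $1/(1-\lambda)$ in $L^1$, and the polynomial in \eqref{e:series} is within $Ct^{-1/2}$. Also $\avg\|\chi[f]_a\|\le C\int|f|\,d\nu$. Now take $\chi=\chi^{\kappa_n}$, with $\kappa_n\to0$ sufficiently slowly.
\end{proof}

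\subsection{Corrected scores behave like scores from fresh data}

Let $(\alpha_{ab})$ be bounded, symmetric, and deterministic, and let $\cS_\alpha[H]_a=\sum_b\alpha_{ab}s_{ab}H_b$. Let $\check\sE$ be an independent copy of $\sE$, and let $\check\E$ integrate over this copy only. Define
\[
g=(\alpha\circ\sE)y-\tau\cS_\alpha[\chi]y,\qquad g'=\sE m,\qquad\check g=(\alpha\circ\check\sE)y,\qquad\check g'=\check\sE m.
\]

\begin{lemma}\label{l:fresh}
Consider a deterministic collection of $e^{o(n)}$ arrays of functions $\varphi_a$ with $|\varphi_a(0)|\le C$ and $|\varphi_a(u)-\varphi_a(v)|\le C(1+\|u\|+\|v\|)\|u-v\|$. Uniformly over the collection,
\[
\avg\{\varphi_a(g_a,g_a')-\check\E\varphi_a(\check g_a,\check g'_a)\}=o_P(1).
\]
In particular, the functions may depend on $\theta$.
\end{lemma}

\begin{proof}
Fix a small $\kappa$ and put $\rho=\kappa^{5/4}$. Form $\bar\sE$ like $\sE$, after truncating each $e_{ij}$ at $\kappa^{-1/100}$ and recentering. All moments are bounded, so the variances of the $e_{ij}$ change by at most $\kappa^3$. By (F1), both $\sE-\bar\sE$ and $\alpha\circ(\sE-\bar\sE)$ have norm at most $\kappa^3$ with probability $1-o(1)$.

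Partition the rows, and separately the columns, into blocks $S$ of sizes between $\rho n$ and $2\rho n$. For fixed $\theta$, $\varphi$, and $S$, each concentration event below fails with probability at most $e^{-c(\kappa)n}$. We may therefore assume that they all hold simultaneously.

\emph{Step 1: a partial inverse.} Let $N^S$ be $N$ with the sites in $S$ deleted. On $S^c$, define
\[
G=F^{-1/2}f(N^S)F^{-1/2},\qquad f(\lambda)=\mathbf 1\{\lambda<1-\kappa\}/(1-\lambda).
\]
By interlacing, Lemma~\ref{l:edge}, and (F3), the matrix $N^S$ has at most $Cu^{3/2}n$ eigenvalues in $[1-u,\infty)$ for every $u\ge\kappa$. This event depends only on the noise outside $S$. On it, summation over dyadic $u$ gives
\[
\|G\|\le C/\kappa,\qquad\|G\|_F^2\le C\kappa^{-1/2}n,\qquad\|f(N^S)-r_\kappa(N^S)\|_*\le C\sqrt\kappa\,n,
\]
where $\|\cdot\|_*$ is the nuclear norm. After padding with zeros, $r_\kappa(N^S)-r_\kappa(N)$ has rank at most $C\rho n$ and norm at most $1/\kappa$. Then (F3) and \eqref{e:approx} give
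\begin{equation}\label{e:diag}
\max_{a\in S}\Big\|\sum_b\alpha_{ab}s_{ab}G_{bb}-\cS_\alpha[\chi]_a\Big\|\le C(\sqrt\kappa+\rho/\kappa)\le C\kappa^{1/4}.
\end{equation}

\emph{Step 2: solving outside the block.} On $S^c$, the system \eqref{e:system} reads
\[
F^{1/2}(\Id-N^S)F^{1/2}\xi_{S^c}=\sE_{S^cS}\,y_S+(\sE_{S^cS^c}m_{S^c}-h_{S^c})+o(\sqrt n).
\]
Apply $G$. The left side becomes $\xi_{S^c}$ minus a vector in $F^{-1/2}$ times the span of the discarded eigenvectors. Using $y\approx\tau\xi+m$, we get
\begin{equation}\label{e:cavity}
y_{S^c}=v^S+\tau G\bar\sE_{S^cS}\,y_S+O(\kappa^2\sqrt n),\qquad v^S\in\mathcal A_S.
\end{equation}
Here $\mathcal A_S$ is an affine space of dimension at most $C\kappa^{3/2}n$. Both $G$ and $\mathcal A_S$ are determined by $\theta$ and the noise outside $S$. In Steps 3 and 4 we condition on that noise.

\emph{Step 3: the Onsager term.} The matrix $(\alpha\circ\bar\sE)_{SS^c}\tau G\bar\sE_{S^cS}$ has a block-diagonal mean, with blocks $\sum_b\alpha_{ab}\mathrm{Var}(\bar\sE_{ab})\tau G_{bb}$. Test it against two fixed unit vectors. The result is a quadratic form in independent variables bounded by $2\kappa^{-1/100}/\sqrt n$. Its coefficient matrix has operator norm at most $C\|G\|$ and Frobenius norm at most $C\|G\|_F$.

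Apply (F2) with $\lambda$ a large multiple of $\rho n$, and take a union over $1/4$-nets of the two unit spheres. The deviation in operator norm is at most $C\kappa^{-1/50}\{(\rho\kappa^{-1/2})^{1/2}+\rho/\kappa\}\le C\kappa^{1/5}$. The same argument with $G^2$ gives $\|G\bar\sE_{S^cS}\|^2\le C/\kappa$. Combine these bounds with \eqref{e:diag} and \eqref{e:cavity}, use $\sE_{SS}=0$ and $\sum_S\|y_S\|^2\le Cn$, and sum over the at most $1/\rho$ blocks:
\begin{equation}\label{e:sum}
\sum_S\|g_S-(\alpha\circ\bar\sE)_{SS^c}v^S\|^2\le C\kappa^{2/5}n,\qquad\rho\sum_S\|v^S-y_{S^c}\|^2\le C\kappa^{1/4}n.
\end{equation}
Also $\|v^S\|^2\le Cn/\kappa$ for every $S$.

\emph{Step 4: a uniform law of large numbers.} For fixed $v\in\mathcal A_S$, the variables $\varphi_a(((\alpha\circ\bar\sE)v)_a,(\bar\sE m)_a)$, $a\in S$, are independent. Their subexponential norms are at most $C\kappa^{-1/50}(1+\|v\|^2/n)$. By Bernstein's inequality, their sum is within
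\[
\kappa^{1/20}|S|\,(1+\|v\|^2/n)
\]
of its mean, except with probability $2\exp(-c\kappa^{1.39}n)$. The set $\{v\in\mathcal A_S:\|v\|^2\le Cn/\kappa\}$ has a $\kappa^2\sqrt n$-net of size at most $\exp\{C\kappa^{1.5}\log(1/\kappa)n\}$. For small $\kappa$, the bound therefore holds on the whole net. Moving to the nearest net point changes the sum and its mean by at most $C\kappa^{3/2}n\le C\kappa^{1/4}|S|$. So the bound holds at $v=v^S$, up to a constant.

\emph{Step 5: conclusion.} By \eqref{e:sum}, the errors in Step 4 total at most $C\kappa^{1/20}n$. By the first bound in \eqref{e:sum} and Cauchy--Schwarz, the sums in Step 4 total $\sum_a\varphi_a(g_a,g_a')+O(\kappa^{1/5}n)$. By the second bound, their means total $\sum_a\check\E\varphi_a(\check g_a,\check g_a')+O(\kappa^{1/8}n)$. Let $\kappa\to0$.
\end{proof}

From now on $\alpha=1$ unless stated otherwise. Then $\check g_a$ has mean zero, covariance $F_a+o(1)$, and bounded fourth moments.

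\begin{lemma}\label{l:deloc}
With probability tending to one, $F_a-\Omega_a\succeq c\,\Id$ at every site. Moreover, $\avg\|\xi_a\|^2\mathbf 1\{\|\xi_a\|>r_n\}=o_P(1)$ whenever $r_n\to\infty$, and $\max_a\|p_a\|=o_P(1)$.
\end{lemma}

\begin{proof}
By \eqref{e:system},
\begin{equation}\label{e:tap}
(F-\Omega)\xi\approx g+\tilde h,\qquad\tilde h=\tau\cS[\chi]m-h,
\end{equation}
where $\tilde h$ is a bounded function of $\theta$. Fix a large $r$. Call $b$ good if $\|\chi_b\|\le r$ and the error in \eqref{e:dyson} at $b$ is below a slowly vanishing threshold. By \eqref{e:dyson}, the other sites contribute at most $C/r+o(1)$ to $\avg\|\chi_b\|$. On good sites, $y_b\approx\tau\chi_b(g_b+\tilde h_b)+m_b$ and $\chi_bF_b\chi_b=\chi_b+\chi_b\Omega_b\chi_b+o(1)$.

Apply Lemma~\ref{l:fresh} and bound each second moment below by the variance. Uniformly over sites $a$ and unit vectors $v$,
\[
v^\T F_av\ge\sum_{b\text{ good}}s_{ab}(v^\T y_b)^2-o(1)\ge\sum_{b\text{ good}}s_{ab}\,v^\T\tau(\chi_b+\chi_b\Omega_b\chi_b)\tau v-o(1).
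\]
Since $\chi\succeq c\,\Id$, we have $v^\T\tau\chi_b\Omega_b\chi_b\tau v\ge c\|\tau\chi_b\tau v\|^2\ge c\|\tau v\|^4$. Hence
\[
v^\T(F_a-\Omega_a)v\ge c\|\tau v\|^4-C/r-o(1).
\]
The left side is also at least $c-C\|\tau v\|^2$. For large $r$, these two bounds give the first claim.

Lemma~\ref{l:fresh} with $\varphi(g)=(\|g\|-r)_+^2$ shows that $\avg(\|g_a\|-r)_+^2\le C/r^2+o_P(1)$ for each $r$. With \eqref{e:tap}, this gives the second claim. Taking $r_n=n^{1/4}$ gives $\max_a\|\xi_a\|=o_P(\sqrt n)$, and hence the third.
\end{proof}

We now replace $\chi$ by $(F-\Omega)^{-1}$. By \eqref{e:dyson}, this changes $\chi$ by $o(1)$ in average norm and changes $\cS_\alpha[\chi]$ by $o(1)$ uniformly. Lemma~\ref{l:fresh} remains valid, the eigenvalues of $\chi_a$ lie in $[c,C]$, and
\begin{equation}\label{e:rep}
\xi\approx\bar\xi+\chi g,\qquad y\approx\bar y+\tau\chi g,
\end{equation}
where $\bar\xi=\chi\tilde h$ and $\bar y=\tau\bar\xi+m$ are bounded functions of $\theta$.

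\subsection{The pilot and the localized estimate}\label{s:localized}

\begin{proof}[Proof of Proposition~\ref{p:pilot}]
Let $\tilde\eta$ be any matrix with the following properties. It obeys the bounds on rank, entries, and row and column leverages that Condition~\ref{c:data} imposes on $\eta^0$. The residual $Y-\mu(\tilde\eta)$ has norm at most $C\sqrt n$. Each row of the residual has a projection of length at most $n^{1/4}$ on the row space of $\tilde\eta$, and likewise for columns. With probability tending to one, $\eta^0$ has these properties, so $\tilde\eta$ exists.

Put $H=\tilde\eta-\eta^0$ and $H'=\mu(\tilde\eta)-\mu(\eta^0)$. Then $c\|H\|_F^2\le\langle H',H\rangle\le C\sqrt n\|H\|_F$, so $\|H\|_F\le C\sqrt n$. Let $\Pi$ project onto the right singular vectors of $\tilde\eta$ with singular values at least $n^{3/4}$. Both $\tilde\eta(\Id-\Pi)$ and $\eta^0(\Id-\Pi)$ have norm at most $Cn^{3/4}$. By the leverage bounds, the rows of $H(\Id-\Pi)$ have length at most $Cn^{1/4}$.

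Unit vectors in the range of $\Pi$ are within $Cn^{-1/4}$ of $\mathcal V$. Each row of $Y-\mu(\eta^0)$ has length at most $C\sqrt n$ and a projection of length at most $n^{1/4}$ on $\mathcal V$. Thus the rows of $H'\Pi$ also have length at most $Cn^{1/4}$. For row $i$, we conclude that $c\|H_i\|^2\le\langle H_i',H_i\rangle\le Cn^{1/4}\|H_i\|$. The same holds for columns.

Finally, let $\Pi'$ project onto the whole row space of $\tilde\eta$. The matrix $H(\Id-\Pi')$ has columns in $\mathcal U$, of length at most $Cn^{1/4}$. The leverage bounds now show that it and $H\Pi'$ both have entries at most $Cn^{-1/4}$.
\end{proof}

\begin{lemma}
Under Condition~\ref{c:fit}(b), $\hat\eta$ is a near-maximizer.
\end{lemma}

\begin{proof}
The set $\cM$ is closed, so $\Lambda(\eta-\eta^0)$ has a maximizer $\eta^*$ on it. The maximum is at least $-Cn$, and \eqref{e:coercive} gives $\|\eta^*-\eta^0\|_F=O_P(\sqrt n)$. The preceding lemmas therefore apply to $\eta^*$. Let $\xi'$ be its error array $\xi$ with the entries of norm above $\log n$ set to zero. Let $\eta'=\eta(\xi'-\xi)\in\cM$, with \eqref{e:path} based at $\eta^*$.

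The matrix $\eta'-\eta^0$ is given by \eqref{e:Delta} with $\xi'$ in place of $\xi$, so its entries are $O_P(n^{-1/2}\log^2n)$. Thus $\eta'$ is feasible in Condition~\ref{c:fit}(b). By Lemma~\ref{l:deloc}, $\|\eta'-\eta^*\|_F=o_P(\sqrt n)$, so $\eta'$ is a near-maximizer. Since $\cL(\hat\eta)\ge\cL(\eta')$, the claim follows from \eqref{e:t2} and \eqref{e:coercive}.
\end{proof}

All of the lemmas above therefore hold under either case of Condition~\ref{c:fit}.

\subsection{Calibration and degrees of freedom}

Since $\max|\hat w_{ij}-w_{ij}|=o_P(1)$, we have $\hat\Gamma=\Gamma^{\le t}+o_P(1)$ uniformly for each fixed $t$. By \eqref{e:approx}, $\avg\|\hat\Gamma_a-\chi_a\|=o_P(1)$ when $t\to\infty$ sufficiently slowly.

\begin{proof}[Proof of Theorem~\ref{t:cal}]
The normal equations give $\beta_i=\hat\beta_i-(F_i^\omega)^{-1}\sum_j\omega_{ij}\Delta_{ij}p_j$. Hence
\[
F_i^\omega(\tilde\beta_i-\beta_i)=\sum_j\omega_{ij}(\hat e_{ij}/\hat w_{ij}+\Delta_{ij})p_j-D^-\sum_j\omega_{ij}\hat\Gamma_jp_i.
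\]
Take $\alpha=1$ if $\omega=\hat w$, and $\alpha_{ij}=1/w_{ij}$ if $\omega=1$. The matrix of coefficients in the first sum is $\alpha\circ E+o_P(\sqrt n)$ in operator norm. This follows from \eqref{e:t1}, applied in the second case with $1/\mu'$ in place of $\gamma$. The last term is $\approx\tau\cS_\alpha[\chi]_iy_i$. Thus $F_i^\omega(\tilde\beta_i-\beta_i)\approx g_i$.

Since $\max\|p_a\|=o_P(1)$, Lyapunov's theorem shows that, given the data, $\check g_i$ is asymptotically centered normal with covariance $\sum_j\alpha_{ij}^2w_{ij}p_jp_j^\T$, uniformly in $i$. The arrays $F^\omega$ and $\Sigma$ are simple, with eigenvalues in $[c,C]$, so we include them in $\theta$. Apply Lemma~\ref{l:fresh} to bounded Lipschitz functions of $v^\T(F_i^\omega)^{-1}g_i/(v^\T\Sigma_iv)^{1/2}$, multiplied by the indicator of the given set of rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:df}]
The matrix $\delta$ lies in a fixed space of bounded dimension, so $\langle E,\delta\rangle/\sqrt n=O_P(\sqrt n)$. By \eqref{e:Delta},
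\[
2\langle E,\Delta\rangle=\sum_a\xi_a^\T(\sE y+\sE m)_a+o_P(n)=\sum_a\xi_a^\T(g_a+g'_a+\tau\cS[\chi]_ay_a)+o_P(n).
\]
By \eqref{e:rep} and Lemma~\ref{l:fresh}, the first two terms contribute $\sum_a\tr(\chi_aF_a)$ and $\sum_a\tr(\chi_a\cS[ym^\T]_a)$, up to $o_P(n)$. By the symmetry of $s$, the third contributes $\sum_b\tr(\chi_b\cS[y(y-m)^\T]_b)$. The total is $2\sum_a\tr(\chi_aF_a)+o_P(n)=2\df+o_P(n)$. The second claim follows from \eqref{e:t2}.
\end{proof}

\subsection{Superfluous factors}

\begin{proof}[Proof of Theorem~\ref{t:wilks}]
Write $\simeq$ for equality up to $o_P(n)$.

\emph{Step 1: the loss equals the degrees of freedom.} Let $P^\perp=\Id-PP^\T$ and $Q^\perp=\Id-QQ^\T$. Then
\[
P^\perp\Delta Q^\perp=-(P^\perp\Delta V_0)D_0^{-1}(U_0^\T\Delta Q^\perp)
\]
has norm $o_P(\sqrt n)$. By \eqref{e:grad}, so do $RQ$ and $R^\T P$. Since $\|R\|=O_P(\sqrt n)$, it follows that $\langle R,\Delta\rangle\simeq0$. Theorem~\ref{t:df} now gives
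\begin{equation}\label{e:equal}
2\{\cL(\hat\eta)-\cL(\eta^0)\}\simeq\|\Delta\|_W^2\simeq\sum_a\tr(\chi_aF_a).
\end{equation}

\emph{Step 2: the superfluous factors have no systematic part.} Put $\Xi=\chi F\chi$ and $\Pi=\Xi-\chi=\chi\Omega\chi$. By Lemma~\ref{l:fresh}, in weighted averages we may treat $\chi_ag_a$ as having mean zero and covariance $\Xi_a$. Thus
\begin{equation}\label{e:moments}
F\approx\cS[\bar y\bar y^\T+\tau\Xi\tau],\qquad\chi^{-1}\approx\cS[\bar y\bar y^\T+\tau\Pi\tau].
\end{equation}
Let $\bar\delta_{ij}$ be the right side of \eqref{e:Delta} with $\bar\xi$ in place of $\xi$. Insert \eqref{e:rep} into \eqref{e:Delta} and square. Apply Lemma~\ref{l:fresh} first to the sum over $j$, uniformly in $i$, and then to the sum over $i$:
\[
\|\Delta\|_W^2\simeq\sum_{i,j}s_{ij}\{\bar\delta_{ij}^2+\bar y_j^\T\Xi_i\bar y_j+\bar y_i^\T\Xi_j\bar y_i+\tr(\Xi_i\tau\Xi_j\tau)\}.
\]
Subtract $\sum_a\tr(\chi_aF_a)$, using \eqref{e:equal} and the first relation in \eqref{e:moments}:
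\[
0\simeq\sum_{i,j}s_{ij}\{\bar\delta_{ij}^2+\bar y_j^\T\Pi_i\bar y_j+\bar y_i^\T\Pi_j\bar y_i+\tr(\Pi_i\tau\Pi_j\tau)-\tr(\chi_i\tau\chi_j\tau)\}.
\]
The second relation gives
\[
\sum_{i,j}s_{ij}\tr(\chi_i\tau\chi_j\tau)\simeq\sum_i\tr(\Pi_i\chi_i^{-1})\simeq\sum_{i,j}s_{ij}\{\bar y_j^\T\Pi_i\bar y_j+\tr(\Pi_i\tau\Pi_j\tau)\}.
\]
Hence $\sum s_{ij}(\bar\delta_{ij}^2+\bar y_i^\T\Pi_j\bar y_i)\simeq0$, and the same holds with rows and columns exchanged. Since $\bar y_j^\T\Pi_i\bar y_j\ge c\|\tau\chi_i\bar y_j\|^2$, the quantities $\bar\delta_{ij}$, $\tau\chi_i\bar y_j$, and $\tau\chi_j\bar y_i$ tend to zero in mean square over $(i,j)$.

Use a star for the last $k$ coordinates and a circle for the others. The matrix $UDV^\T$ is within $\|\Delta\|$ of $U_0D_0V_0^\T$. By Weyl's inequality, $\tau$ is $o_P(1)$ outside its starred block $\tau^*$, whose diagonal entries lie in $[c,C]$. Since $\sum_jy_jy_j^\T=n\,\Id$, we have $n^{-1}\sum_j\bar y_j\bar y_j^{\circ\T}=(\Id,0)^\T+o_P(1)$. Multiply $\tau\chi_i\bar y_j$ by $\bar y_j^{\circ\T}$ and average over $j$. This shows that the off-diagonal block of $\chi_i$ is $\approx0$, and it follows that $\bar y_j^*\approx0$. The same holds with rows and columns exchanged. Therefore $\chi$, $F$, and $\Xi$ are block diagonal up to $\approx$, and $\chi^\circ F^\circ\approx\Id$.

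\emph{Step 3: the starred block.} Restrict to this block, and absorb $\tau^*$ by multiplying $\chi,\Xi,\Pi$ on both sides by $(\tau^*)^{1/2}$ and $F$ by $(\tau^*)^{-1/2}$. Then
\[
F\approx\cS[\Xi],\qquad\chi^{-1}\approx\cS[\Pi],\qquad F-\chi^{-1}\approx\cS[\chi].
\]
Expanding a square and using $\chi\Xi^{-1}\chi=F^{-1}$, we find
\begin{multline*}
\sum_{i,j}s_{ij}\big\|\Xi_j^{1/2}(\chi_i\Xi_i^{-1}-\Xi_j^{-1}\Pi_j)\Xi_i^{1/2}\big\|_F^2\\
\simeq\sum_i\tr(F_iF_i^{-1})-2\sum_i\tr(\chi_i\cS[\Pi]_i)+\sum_j\tr(\Pi_j\Xi_j^{-1}\Pi_jF_j).
\end{multline*}
The first two sums on the right are $\simeq kI$. In the third,
\[
\tr(\Pi_j\Xi_j^{-1}\Pi_jF_j)=\tr\{(\chi_jF_j-\Id)^2\}=\tr\{\Pi_j(F_j-\chi_j^{-1})\},
\]
so that sum is $\simeq\sum_{i,j}s_{ij}\tr(\Pi_j\chi_i)\simeq kI$. The sum of squares is therefore $o_P(n)$. Consequently,
\[
(\chi_iF_i)^{-1}+(F_j\chi_j)^{-1}-\Id
\]
tends to zero in mean square over $(i,j)$.

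Let $H$ be $(\chi_iF_i)^{-1}$ at a typical row. Then $\chi_iF_i\approx H^{-1}$ on the rows and $F_j\chi_j\approx(\Id-H)^{-1}$ on the columns. Since $\sum_i\Xi_iF_i\simeq\sum_{i,j}s_{ij}\Xi_i\Xi_j\simeq\sum_jF_j\Xi_j$, we obtain $IH^{-2}\simeq J(\Id-H)^{-2}$. The matrix $H$ is diagonalizable with bounded condition number, and its eigenvalues lie in $(0,1]$ because $\chi^{-1}\preceq F$. Thus $H=\{\sqrt I/(\sqrt I+\sqrt J)\}\Id+o_P(1)$. Undoing the rescaling,
\begin{equation}\label{e:sinkhorn}
\chi_i^*F_i^*\approx(1+\sqrt{J/I})\,\Id,\qquad\chi_j^*F_j^*\approx(1+\sqrt{I/J})\,\Id.
\end{equation}
For $k=1$, this says that $(\chi_i^*w_{ij}\chi_j^*)$ has asymptotically constant row and column sums, which is the Sinkhorn scaling mentioned above. Substituting \eqref{e:sinkhorn} and $\chi^\circ F^\circ\approx\Id$ into \eqref{e:equal} proves (a).

\emph{Step 4: the Wald statistics.} Insert \eqref{e:Delta} and \eqref{e:rep} into $\xi_i=n^{-1/2}\sum_j\Delta_{ij}y_j$. Since $\bar\delta$ is negligible,
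\[
\xi_i\approx\chi_ig_i+n^{-1}\sum_j\tau\Xi_j\bar y_i\approx\chi_ig_i,
\]
where the last step uses block diagonality and $\bar y^*\approx0$. The first $L$ coordinates of $\xi_i$ are $(Z^\T Z)^{1/2}(b_i-b_{0i})$. The superfluous coordinates of $Du_i$ are $(\tau^*)^{-1}y_i^*\approx(\chi_ig_i)^*$. Finally, $\Xi_i^\circ\approx(F_i^{-1})^\circ$ and $\Xi_i^*\approx(1+\sqrt{J/I})^2(F_i^{-1})^*$. The normal limits in (b) and (c) follow as in Theorem~\ref{t:cal}.

By Wedin's theorem, the span of the first $M_0$ columns of $V$ converges to that of $V_0$. Hence $F_i^\circ$ is asymptotically the oracle's Fisher information, up to a rotation of the latent coordinates. Since $(F_i^{-1})^\circ\approx(F_i^\circ)^{-1}$, this completes (b).
\end{proof}

\end{document}
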